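# On the Communication Needed to Beat 3/4 and 1/2 for Approximate Nash Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many bits two players, each knowing only her own payoffs, must exchange to reach an $\epsilon$-Nash equilibrium of an $n\times n$ game with payoffs in $[0,1]$. We show that every constant $\epsilon<1/2$ requires $\Omega(\log^2 n)$ bits. We also show that $3/4$ is the best constant guarantee without communication; the previous lower bound was $0.501$. Together with known protocols, our bounds determine the communication complexity for every constant $\epsilon>(3-\sqrt5)/2\approx0.382$. It is zero for $\epsilon\ge3/4$, $\Theta(\log n)$ for $1/2\le\epsilon<3/4$, and $\Theta(\log^2 n)$ in the rest of this range. The lower bounds hold for quantum protocols, and for advice from a mediator who sees the whole game. For advice they are tight at every constant $\epsilon>0$. We obtain the corresponding results for any fixed number of players.

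## 1 Introduction

A procedure for finding equilibria is *uncoupled* if each player starts out knowing only her own payoffs. The communication that such a procedure needs gives a lower bound on the time taken by learning dynamics [5, 13]. For approximate equilibria of $n\times n$ games with a sufficiently small constant error, Babichenko and Rubinstein [2] proved that $n^{\Omega(1)}$ bits are needed, and Göös and Rubinstein [12] raised this to $n^{2-o(1)}$. For larger errors, polylogarithmically many bits suffice. This paper determines how many.

The model is that of Goldberg and Pastink [11]. There are $k\ge2$ players with $n$ actions each, and player $i$ knows only her payoff function $u_i:[n]^k\to[0,1]$. Her *regret* at a mixed profile $x$ is $\max_b u_i(b,x_{-i})-u_i(x)$. The profile is an *$\epsilon$-Nash equilibrium* if every regret is at most $\epsilon$. In a *protocol*, the players broadcast bits for any number of rounds, and then each outputs her own mixed strategy, which she need not reveal. The cost is the worst-case number of bits sent. A randomized protocol may use shared coins, and must succeed with probability at least $2/3$ on every game. Throughout, $k$ and $\epsilon$ are constants and logarithms are to base 2.

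We also consider *advice schemes*, as in the coordination complexity of Cummings et al. [6]. Here a mediator sees all the payoffs and broadcasts a string of $c$ bits. Each player then computes her strategy from that string, her own payoffs and the shared coins. The mediator can send the transcript of a protocol, so lower bounds for advice apply to protocols.

Three guarantees are known for two players with little communication. Goldberg and Pastink [11] achieve $3/4$ with none. The algorithm of Daskalakis, Mehta and Papadimitriou [8] achieves $1/2$ with $\lceil\log n\rceil$ bits. Czumaj et al. [7], improving on [11], achieve any constant above $(3-\sqrt5)/2$ with $O(\log^2n)$ bits. In the other direction, [11] shows that one cannot beat $0.501$ without communication, or $1/2$ with one-way communication. This leaves a gap between $0.501$ and $3/4$. It also leaves open whether $O(\log n)$ bits of two-way communication can beat $1/2$.

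A related result of Feder, Nazerzadeh and Saberi [10] says that beating $1/2$ may require supports of size $\Omega(\log n)$. For $k$ players the corresponding barrier is $1-1/k$ [3, 14]. The argument uses games whose payoffs sum to 1, and in which every player has a reply worth 1 against any profile of small support. However, large supports need not cost any communication. In a two-player constant-sum game both players know all the payoffs, so each can compute her part of an exact equilibrium alone. We apply the same accounting of payoffs to games in which every player has a reply worth almost 1 against any profile *computed with little communication*, whatever its support.

For $k$ players, our results involve the constants
$$
\alpha_k=1-\frac{(k-1)^{k-1}}{k^k},\qquad \beta_k=1-\frac1k,\qquad \rho_k=1-\frac1{k-2+\varphi},\qquad\text{where }\varphi=\frac{1+\sqrt5}2 .
$$
For $k=2$ these are $3/4$, $1/2$ and $(3-\sqrt5)/2$. Section 2 proves a lower bound of $\Omega(\log n)$ bits for $\epsilon<\alpha_k$, and then our main result, a lower bound of $\Omega(\log^2n)$ bits for $\epsilon<\beta_k$. Section 3 shows that these bounds are tight for protocols when $\epsilon>\rho_k$, and for advice when $\epsilon>0$.

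## 2 Lower Bounds

We use two random games of a common form, with positive integer parameters $N$ and $t$ and a finite set $A$. An action is a triple $(z,w,a)\in[N]\times[N]\times A$, consisting of a *location* $z$, a *password* $w$ and a *guess* $a$.

For each player $j$, draw a list $S_j=(s_{j,1},\dots,s_{j,t})$ of locations and a table $\pi_j:[N]\to[N]$. All entries of all lists and tables are independent and uniform in $[N]$, and together they form the *data*. We also write $S_j$ for the set of entries of the list. An action $(z,w,a)$ of player $j$ is

- *valid* if $w=\pi_j(z)$ and $z\in S_j$;
- a *decoy* if $w=\pi_j(z)$ and $z\notin S_j$;
- *void* if $w\ne\pi_j(z)$.

A fixed rule, independent of the data, says when one player's action *beats* another's. Player $i$ receives 1 if her action is valid and each opponent's action is either void or beaten by hers. Otherwise she receives 0. Figure 1 shows the two-player case.

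| | opponent valid or decoy | opponent void |
|---|:---:|:---:|
| **own action valid** | 1 if it beats the opponent's action, else 0 | 1 |
| **own action decoy or void** | 0 | 0 |

*Figure 1: The payoff to either player when $k=2$.*

The two games are as follows.

- In $\mathcal F_N$ we take $t=1$ and $A=[N]^{k-1}$, so a guess names one location for each opponent. An action of $i$ beats an action of $j$ if the location it names for $j$ is the location of $j$'s action.
- In $\mathcal G_t$ we take $A=[N]$ and fix an oriented graph on $[N]$, that is, a digraph without loops or 2-cycles. We write $a\to z$ for an arc. The action $(z,w,a)$ beats $(z',w',a')$ if
$$
a\to z'\quad\text{and}\quad\big(a'\not\to z\ \text{ or }\ a\to a'\big). \tag{1}
$$
We choose $N$ and the graph in Section 2.2.

A game with fewer than $n$ actions per player can be padded with copies of one action. Merging the copies changes no regret, so it suffices to analyze the unpadded games.

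### 2.1 Overview

The *view* of player $j$ consists of $S_j$, the values of $\pi_j$ on $S_j$, and the tables $\pi_i$ for $i\ne j$. It determines $u_j$. Thus a player knows her valid actions, but cannot tell her own decoys from her void actions. She recognizes an opponent's void actions, but cannot tell his valid actions from his decoys.

Call a random mixed profile $x=(x_1,\dots,x_k)$ *silent* if each $x_j$ is conditionally independent of the data given the view of $j$. Every profile computed without communication is silent.

**Observation 1.** *Let $x$ be silent. Conditional on $x_j$ and the view of $j$, the entries of the lists $S_i$ for $i\ne j$ and the passwords $\pi_j(z)$ for $z\notin S_j$ are independent and uniform.*

The standard device of guessing the transcript (see, e.g., [15]) lets us restrict attention to silent profiles. In the quantum model below, the players share arbitrary entanglement, send qubits on a fixed schedule, and output classical descriptions of their strategies.

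**Lemma 1.** *Suppose that every silent profile is an $\epsilon$-Nash equilibrium of the random game with probability at most $q$. Then a protocol or advice scheme with $c$ bits succeeds on this random game with probability at most $2^cq$. A quantum protocol with $c$ qubits succeeds with probability at most $4^cq$.*

*Proof.* For the first statement, it suffices to consider an advice scheme, and we may make all coins public. Replace the mediator's message by a shared uniform string $m\in\{0,1\}^c$. The resulting profile is silent. Given the data and the coins, $m$ equals the true message with probability $2^{-c}$. So $q$ is at least $2^{-c}$ times the success probability of the scheme.

For a quantum protocol, use teleportation to replace the qubits by $2c$ classical bits, and draw a shared uniform $m\in\{0,1\}^{2c}$. Each player runs her own part, reading her incoming bits from $m$. If one of her outgoing bits disagrees with $m$, she stops and outputs a fixed action. All operations are local, so the distribution of $x_j$ given the data depends only on $u_j$. Hence $x$ is silent. For each $m$, the probability that nobody disagrees and $x$ is an $\epsilon$-Nash equilibrium equals the probability that the protocol has transcript $m$ and succeeds. Averaging over $m$ gives the claim. ∎

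In $\mathcal F_N$, silent players almost never play a decoy or guess a location correctly. So a player is paid essentially only when she alone plays a valid action. For some player this has probability at most $1-\alpha_k$, although the correct guess would earn her almost 1.

A message naming one location per player destroys that argument. The game $\mathcal G_t$ withstands it, because each player has $t=\Theta(\log N)$ locations. A guess $a$ covers the locations $z$ with $a\to z$, which are a small fraction of $[N]$, but any set of $O(t)$ locations can be covered by one guess. Suppose that player $i$ deviates to a guess covering all of $S_j$, and uses a random location from $S_i$. There are two ways for player $j$ to spoil this. He can play decoys, or he can play guesses that cover much of $S_i$.

Player $j$ may find a few such actions by luck, with probability $N^{-O(1)}$, and we cannot afford to ignore events that likely. We show instead that, except with probability $2^{-\Omega(t^2)}$, all but a small amount of the weight he puts on such actions involves fewer than $t$ decoy locations and fewer than $t$ guesses. Player $i$ can then choose her guess to cover these locations too, and to defeat these guesses through the last clause of (1).

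### 2.2 The proof

We begin with the simpler game.

**Theorem 1.** *Let $\epsilon<\alpha_k$. Every silent profile is an $\epsilon$-Nash equilibrium of $\mathcal F_N$ with probability at most $k^2/((\alpha_k-\epsilon)N)$. Consequently, every randomized protocol or advice scheme for $\epsilon$-Nash equilibrium uses at least $\frac{\log n}{k+1}-O(1)$ bits.*

*Proof.* Write $s_j=s_{j,1}$, and let $x$ be silent. Let $p_j$ and $d_j$ be the probabilities that $x_j$ assigns to valid actions and to decoys. Let $h_j$ be the probability it assigns to actions that name $s_i$ for at least one opponent $i$. By Observation 1, $\mathbb E\,d_j\le1/N$ and $\mathbb E\,h_j\le(k-1)/N$. So $Z=\sum_j(d_j+h_j)$ satisfies $\mathbb E\,Z\le k^2/N$.

Player $i$ has a valid action that names $s_j$ for every opponent $j$. It receives 1 unless some opponent plays a decoy. Her best response is therefore worth at least $1-\sum_{j\ne i}d_j$.

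An action of $i$ that is not counted in $h_i$ beats no valid action of any opponent. It can receive 1 only if it is valid and no opponent's action is valid. Hence
$$
u_i(x)\le h_i+q_i,\qquad\text{where } q_i=p_i\prod_{j\ne i}(1-p_j).
$$
The maximum of $p(1-p)^{k-1}$ on $[0,1]$ is $1-\alpha_k$, attained at $p=1/k$. So
$$
\prod_{i=1}^kq_i=\prod_{i=1}^kp_i(1-p_i)^{k-1}\le(1-\alpha_k)^k .
$$
Some player thus has $q_i\le1-\alpha_k$, and her regret is at least $\alpha_k-Z$. An $\epsilon$-Nash equilibrium requires $Z\ge\alpha_k-\epsilon$, and Markov's inequality gives the first statement.

The game has $N^{k+1}$ actions per player. The second statement follows from Lemma 1 with $N=\lfloor n^{1/(k+1)}\rfloor$. ∎

For the rest of this section fix $0\le\epsilon<\beta_k$, and put
$$
\theta=\frac{\beta_k-\epsilon}{3k},\qquad \eta=16^{-1/\theta},\qquad N=\lceil\eta^{-6kt}\rceil .
$$
Then $N\ge4^t$ and $\log N\le24kt/\theta+1$. We assume that $t$ is sufficiently large in terms of $k$ and $\epsilon$; in particular, $2^t\ge1/\theta$. The graph defining $\mathcal G_t$ is given by the next lemma, a sparse version of the random tournament argument of Erdős [9].

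**Lemma 2.** *There is an oriented graph on $[N]$ such that:*

1. *for every set $B$ of at most $3kt$ vertices, some vertex $a$ satisfies $a\to b$ for all $b\in B$;*
2. *every set $I$ of at most $t$ vertices has at most $2\eta^{|I|}N$ common out-neighbors.*

*Proof.* Independently for each pair $\{a,b\}$ of distinct vertices, insert $a\to b$ with probability $\eta$, insert $b\to a$ with probability $\eta$, and insert no arc with probability $1-2\eta$. Note that $\eta^{3kt}\ge N^{-1/2}$.

For a fixed $B$, the vertices outside $B$ have the required property independently, each with probability at least $N^{-1/2}$. There are at least $N/2$ of them. So the first property fails for $B$ with probability at most $e^{-\sqrt N/2}$.

For a fixed $I$, the number of common out-neighbors is stochastically dominated by a binomial variable with mean $\eta^{|I|}N\ge\sqrt N$. By the Chernoff bound, the second property fails for $I$ with probability at most $e^{-\sqrt N/3}$.

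There are at most $2(N+1)^{3kt}=e^{O(\log^2N)}$ sets to consider, so a union bound completes the proof. ∎

The next lemma says that a sparse random set carries little weight once a few of its elements are removed. Its proof is a form of the symmetric-polynomial moment method of Schmidt, Siegel and Srinivasan [17].

**Lemma 3.** *Let $y$ be a fixed probability distribution on a finite set $\Omega$. Let $G$ be a random subset of $\Omega$ such that $\Pr[I\subseteq G]\le4^{-t^2}$ for every $t$-element set $I\subseteq\Omega$. With probability at least $1-2^{-t^2}$, there is a set $H$ with $|H|<t$ and $y(G\setminus H)\le\theta$.*

*Proof.* Let $E$ be the event that no such $H$ exists. Draw $t$ independent samples from $y$, independently of $G$. Let $F$ be the event that they are distinct and all lie in $G$. Conditioning on the samples gives $\Pr[F]\le4^{-t^2}$.

Now condition on a value of $G$ for which $E$ holds. Each sample has fewer than $t$ predecessors. So, whatever they are, it lies in $G$ and differs from all of them with probability more than $\theta$. Thus $\Pr[F]\ge\theta^t\Pr[E]$, and
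$$
\Pr[E]\le\theta^{-t}4^{-t^2}\le2^{-t^2}. \qquad ∎
$$

We apply this first to decoys.

**Lemma 4.** *Let $x$ be silent and fix a player $j$. With probability at least $1-2^{-t^2}$, there is a set $D_j$ of fewer than $t$ locations such that $x_j$ assigns probability at most $\theta$ to decoys with location outside $D_j$.*

*Proof.* Condition on $x_j$ and the view of $j$. Let $y$ be the marginal of $x_j$ on pairs $(z,w)$, and let $G=\{(z,\pi_j(z)):z\notin S_j\}$.

A set of $t$ pairs can lie in $G$ only if its locations are distinct and outside $S_j$. In that case, by Observation 1, it does so with probability $N^{-t}\le4^{-t^2}$. Apply Lemma 3, and let $D_j$ be the set of locations occurring in $H$. ∎

Call a guess $a$ *accurate for $i$* if $a\to s_{i,\ell}$ for at least $\theta t$ indices $\ell\in[t]$.

**Lemma 5.** *Let $x$ be silent and fix players $i\ne j$. With probability at least $1-2^{-t^2}$, there is a set $H_{ij}$ of fewer than $t$ guesses such that $x_j$ assigns probability at most $\theta$ to actions whose guess is accurate for $i$ and lies outside $H_{ij}$.*

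*Proof.* Condition on $x_j$ and the view of $j$. Let $y$ be the marginal of $x_j$ on guesses, and let $G$ be the set of guesses that are accurate for $i$. By Observation 1, the entries $s_{i,1},\dots,s_{i,t}$ are still independent and uniform.

Fix distinct guesses $a_1,\dots,a_t$. If they all lie in $G$, there is a set $M\subseteq[t]\times[t]$ with $|M|\ge\theta t^2$ such that
$$
a_r\to s_{i,\ell}\quad\text{for all }(r,\ell)\in M. \tag{2}
$$
For a fixed $M$ of this size, let $I_\ell=\{a_r:(r,\ell)\in M\}$. Then (2) says that each $s_{i,\ell}$ is a common out-neighbor of $I_\ell$. By the second property in Lemma 2, this has probability at most
$$
\prod_{\ell=1}^t2\eta^{|I_\ell|}=2^t\eta^{|M|}\le2^t\,16^{-t^2}.
$$
There are at most $2^{t^2}$ choices of $M$, so
$$
\Pr[a_1,\dots,a_t\in G]\le2^{t^2+t}\,16^{-t^2}\le4^{-t^2}.
$$
Lemma 3 now applies. ∎

We can now prove the main result.

**Theorem 2.** *Let $0\le\epsilon<1-1/k$. For sufficiently large $t$, every silent profile is an $\epsilon$-Nash equilibrium of $\mathcal G_t$ with probability at most $k^22^{-t^2}$.*

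*Consequently, there is a constant $\gamma=\gamma(k,\epsilon)>0$ with the following property. For all sufficiently large $n$, there is a distribution on $k$-player, $n$-action games with payoffs in $\{0,1\}$ on which every protocol or advice scheme using at most $\gamma\log^2n$ bits finds an $\epsilon$-Nash equilibrium with probability at most $n^{-\gamma\log n}$. The same holds for quantum protocols using at most $\gamma\log^2n$ qubits.*

*Proof.* Let $x$ be silent. Apply Lemma 4 to each of the $k$ players, and Lemma 5 to each of the $k(k-1)$ ordered pairs. With probability at least $1-k^22^{-t^2}$, all the sets $D_j$ and $H_{ij}$ exist. Fix values of the data and of $x$ for which they do.

**Claim 1.** *Some player has payoff at most $1/k$ under $x$.*

*Proof.* Suppose that two players both receive 1 at a pure profile, playing $(z,w,a)$ and $(z',w',a')$. Both actions are valid, so neither is void, and each must beat the other. By (1) we have $a\to z'$ and $a'\to z$, and therefore $a\to a'$ and $a'\to a$. This is impossible in an oriented graph. So the payoffs sum to at most 1 at every pure profile, and hence also under $x$. ∎

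**Claim 2.** *Every player has a response worth at least $1-3(k-1)\theta$ against $x$.*

*Proof.* Fix a player $i$. The set
$$
B=\bigcup_{j\ne i}\big(S_j\cup D_j\cup H_{ij}\big)
$$
has at most $3kt$ elements. By Lemma 2, there is a vertex $a$ with $a\to b$ for all $b\in B$. Let player $i$ choose $\ell\in[t]$ uniformly and play the valid action $(s_{i,\ell},\pi_i(s_{i,\ell}),a)$.

Let an opponent $j$ draw $(z',w',a')$ from $x_j$, independently of $\ell$. Consider three events:

1. his action is a decoy and $z'\notin D_j$;
2. $a'$ is accurate for $i$ and $a'\notin H_{ij}$;
3. $a'$ is not accurate for $i$ and $a'\to s_{i,\ell}$.

The first two have probability at most $\theta$ each, by the choice of $D_j$ and $H_{ij}$. The third has probability at most $\theta$ by the definition of accuracy.

Suppose that none of them occurs and that his action is not void. Since the first event does not occur, $z'\in S_j\cup D_j$, and so $a\to z'$. If $a'\to s_{i,\ell}$, then $a'$ is accurate for $i$, since the third event does not occur. It then lies in $H_{ij}$, since the second does not occur, and so $a\to a'$. Thus (1) holds, and player $i$'s action beats his.

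A union bound over the $k-1$ opponents proves the claim. ∎

By the two claims, some player has regret at least
$$
\beta_k-3(k-1)\theta>\beta_k-3k\theta=\epsilon .
$$
This proves the first statement.

For the second, take $t=\lfloor\theta\log n/(73k)\rfloor$. The game $\mathcal G_t$ has $N^3$ actions per player, and for large $n$,
$$
\log N^3\le\frac{72kt}{\theta}+3\le\frac{72}{73}\log n+3\le\log n .
$$
By Lemma 1, a scheme using at most $t^2/4$ bits or qubits succeeds with probability at most $k^22^{-t^2/2}\le2^{-t^2/4}$. So any positive constant $\gamma<\frac14\big(\frac{\theta}{73k}\big)^2$ has the required property. ∎

## 3 Upper bounds

The protocols in this section are known, apart from the simple extension of the first one to $k>2$. We include proofs to show that they can be made deterministic within the required number of bits. We place no limit on local computation.

**Lemma 6** ([11] for $k=2$)**.** *An $\alpha_k$-Nash equilibrium can be found without communication.*

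*Proof.* Let $b_i$ be a best response of player $i$ when all her opponents play action 1. She tosses a coin, and plays $b_i$ with probability $1/k$ and action 1 otherwise. With probability $\frac1k(1-\frac1k)^{k-1}=1-\alpha_k$, her coin selects $b_i$ and every other coin selects action 1. On this event no deviation gains anything. Otherwise a deviation gains at most 1. ∎

Call a deterministic protocol *public* if its transcript determines the whole output profile.

**Lemma 7** (after [7])**.** *For every constant $\delta>0$, there is a public protocol with $O(\log^2n)$ bits that finds a $(\rho_2+\delta)$-Nash equilibrium of a two-player game.*

*Proof.* Write $\rho=\rho_2$, so that $(1-\rho)^2=\rho$. We use the sampling argument of Althöfer [1]. Given a mixed strategy and $n$ functions from actions to $[0,1]$, Hoeffding's inequality shows that some multiset of $O(\delta^{-2}\log n)$ actions preserves all $n$ expectations to within $\delta$. Such a multiset can be announced with $O(\log^2n)$ bits.

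Each player $i$ computes the value $v_i$ of the zero-sum game in which she maximizes $u_i$, and announces whether $v_i\le\rho$.

Suppose that both values are at most $\rho$. By the minimax theorem, player 1 can announce a sampled strategy $y$ of player 2 with $\max_au_1(a,y)\le\rho+\delta$. Likewise, player 2 announces $x$ with $\max_bu_2(x,b)\le\rho+\delta$. The players output $(x,y)$, and both regrets are at most $\rho+\delta$.

Otherwise, say $v_1>\rho$. Player 1 announces a sampled strategy $x$ with $\min_bu_1(x,b)\ge\rho-\delta$. Player 2 announces a pure best response $b$ to $x$, and player 1 announces a pure best response $a$ to $b$. Player 1 outputs the mixture of $x$ and $a$ with weights $1-\rho$ and $\rho$, and player 2 outputs $b$. The regret of player 2 is at most $\rho$. That of player 1 is at most $(1-\rho)(1-\rho+\delta)\le\rho+\delta$. ∎

**Lemma 8** (after [3, 8])**.** *Suppose that a public protocol with $c$ bits finds an $\epsilon$-Nash equilibrium for $k-1$ players, where $0\le\epsilon<1$. Then a public protocol with $c+\lceil\log n\rceil$ bits finds a $\frac1{2-\epsilon}$-Nash equilibrium for $k$ players.*

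*Proof.* The first $k-1$ players run the given protocol as if player $k$ played action 1. Player $k$ announces a pure best response $b$ to their output. She plays action 1 with probability $\lambda=1/(2-\epsilon)$, and $b$ otherwise. Her regret is at most $\lambda$, and every other regret is at most $\lambda\epsilon+1-\lambda=\lambda$. ∎

**Theorem 3.** *Fix $k\ge2$ and $\epsilon>0$. The deterministic, randomized and quantum communication complexities of finding an $\epsilon$-Nash equilibrium of a $k$-player, $n$-action game are all*
$$
\begin{cases}
0&\text{if }\epsilon\ge\alpha_k,\\
\Theta(\log n)&\text{if }\beta_k\le\epsilon<\alpha_k,\\
\Theta(\log^2n)&\text{if }\rho_k<\epsilon<\beta_k.
\end{cases}
$$
*The same holds for the number of advice bits, with the last case extended to all $0<\epsilon<\beta_k$.*

*Proof.* The lower bounds follow from Theorems 1 and 2 and Lemma 1. The first case is Lemma 6.

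Each application of Lemma 8 increases $1/(1-\epsilon)$ by exactly 1. Starting from a single player who announces her best action, we obtain the guarantee $\beta_k$ with $k\lceil\log n\rceil$ bits. Starting from Lemma 7, and using $1/(1-\rho_2)=\varphi$, we obtain any constant guarantee above $\rho_k$ with $O(\log^2n)$ bits.

For advice we use the theorem of Lipton, Markakis and Mehta [16]: for fixed $k$ and $\epsilon>0$, every game has an $\epsilon$-Nash equilibrium in which each strategy is uniform on a multiset of $O(\log n)$ actions. The mediator broadcasts these multisets. ∎

## 4 Discussion

If players observe only each other's realized actions, then $T$ rounds of uncoupled play form a protocol with $kT\lceil\log n\rceil$ bits. By Theorem 2, any such dynamics needs $\Omega(\log n)$ rounds to beat $1-1/k$ by a constant, even if the final strategies use actions that were never played. Conitzer [4] showed that two-player fictitious play guarantees $(T+1)/2T$ after $T$ rounds. Its limiting guarantee of $1/2$ is therefore the best possible among all such dynamics that run for $o(\log n)$ rounds.

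Theorem 3 does not determine the cost of protocols when $\epsilon\le\rho_k$. For two players, the cost is polynomial once $\epsilon$ is small enough [2, 12], and we do not know where this transition occurs. Locating it will need an argument that separates communication from advice, since $O(\log^2n)$ bits of advice suffice for every constant $\epsilon>0$.
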